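# A short proof of the density theorem for random Dirichlet series arising from records

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=\sum I_n n^{-s}$, where the $I_n$ are independent Bernoulli variables with means $n^{-\beta}$. We give a short, self-contained proof of the theorem of Peled, Peres, Pitman and Tanaka on the density and Fourier transform of $S$. The Fourier bounds use only calculus and the Cauchy–Schwarz inequality. Absolute continuity in the hardest case follows from one identity in distribution, without Fourier analysis. The same identity also proves their conjecture that the density is bounded when $s=\beta=1$.

## 1. Introduction

Let $s>0$ and $0<\beta\le 1$ with $s+\beta>1$. Let $I_1,I_2,\dots$ be independent $\{0,1\}$-valued variables with $\mathbb P(I_n=1)=n^{-\beta}$. Put
$$
S_n=\sum_{k=1}^n \frac{I_k}{k^s},\qquad S=\lim_{n\to\infty}S_n,\qquad \varphi(t)=\mathbb E e^{itS}.
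$$
The series converges almost surely because its mean is finite. For $\beta=1$, the $I_n$ are distributed as the record indicators of an i.i.d. uniform sequence.

**Theorem 1.**

1. *Let $\beta=1$. Then $S$ has a density for every $s>0$. The density is bounded and continuous if $s<1$, and unbounded if $s>1$. For every $s>0$ and $0<\varepsilon<1/s$,*
$$|\varphi(t)|\le C_{\varepsilon,s}\,|t|^{-1/s+\varepsilon}\qquad(t\ne0).$$
2. *Let $\beta<1$. Then $S$ has a smooth density, and there is $c_{\beta,s}>0$ such that*
$$|\varphi(t)|\le \exp\big(-c_{\beta,s}|t|^{(1-\beta)/s}\big)\qquad(|t|\ge1).$$

This is the main theorem of Peled, Peres, Pitman and Tanaka [7, Theorem 1.1], except that their exponent in part 2 is the smaller number $(1-\beta)/(s+1)$. They state the bounds for $\varphi(-2\pi t)$, which affects only the constants.

### The known proof

The proof in [7] rests on van der Corput's estimate for exponential sums in terms of derivatives of arbitrary order, quoted from [4, Theorem 2.9]. The Fourier bounds come from applying it on dyadic blocks and summing by parts.

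These bounds do not give a density when $\beta=1$ and $s\ge2$. For that case, [7] conditions on which dyadic blocks contain exactly one record and controls the gaps between such blocks. It then applies the exponential sum estimate again, to the conditional laws.

I know of no later simplification of that proof. In related work, Albert and Kiessling [1] study the characteristic function for certain identically distributed coefficients. Sehrawat [8] gives Fourier bounds and criteria for absolute continuity for related Bernoulli series.

### What is new

Sections 2–4 contain the whole proof of Theorem 1. They use no quoted exponential sum estimate, no dyadic decomposition and no conditioning on block patterns.

- **Part 2 needs no cancellation** (Section 2). The terms with $n$ of order $t^{1/s}$ suffice, and they give the better exponent.
- **The Fourier bound in part 1 needs only an $o(1)$ saving** over the trivial estimate for a sum (Section 3). With the weights $1/n$, a short induction gives this saving on the whole range at once.
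- **Absolute continuity needs no exponential sums when $s\ge1$** (Section 4). We replace the tail of the series by a continuous variable. The resulting laws are visibly Cauchy in total variation.

The last construction also settles Conjecture 6.1 and Question 6.2 of [7], which concern boundedness and discontinuity at the critical point. To my knowledge these were open.

**Theorem 2.** *Let $s=\beta=1$. Then $S$ has a bounded density that is right-continuous with left limits. It jumps upward at every rational $x\ge1$ and is continuous at every other point.*

Theorem 2 is proved in Section 5 and is not used in the proof of Theorem 1.

**Sources of ideas.** Using small jumps to obtain smoothness is classical; compare Orey [6]. The shift-and-average step in Section 3 is van der Corput's differencing trick [5, Chapter 1, §3], which we carry out in full. The variable $W$ in Section 4 is a perpetuity of Vervaat [9], and $W-1$ has a generalized Dickman law. Such laws are known to approximate small jumps [3] and weighted Bernoulli sums [2]. Products of uniform variables are a classical model for record times [10], and exchanging one term at a time is Lindeberg's method. The product formula in Section 2 and the short proof of unboundedness are those of [7].

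## 2. The case $\beta<1$

Since $|\varphi|$ is even, we take $t>0$ throughout. We have $|1-p+pe^{iy}|^2=1-2p(1-p)(1-\cos y)$. Independence and $1-x\le e^{-x}$ therefore give, for all $\beta\le1$,
$$
|\varphi(t)|\le\exp\Big(-\sum_{n\ge1} n^{-\beta}(1-n^{-\beta})\big(1-\cos(tn^{-s})\big)\Big). \tag{1}
$$
The terms of the sum are nonnegative, so we may discard any of them.

Let $\beta<1$, $t\ge1$ and $N=t^{1/s}$. There are at least $N$ integers $n$ in $(N,3N]$. Each has $n\ge2$ and $3^{-s}\le tn^{-s}\le1$. So the sum in (1) is at least
$$
N\,(3N)^{-\beta}(1-2^{-\beta})\big(1-\cos(3^{-s})\big)=c_{\beta,s}\,t^{(1-\beta)/s}.
$$
Thus $\varphi$ decays faster than every power, and Fourier inversion gives a smooth density. This proves part 2. **From now on $\beta=1$.**

## 3. Fourier decay

Say that a smooth function $g:[1,\infty)\to\mathbb R$ has *order* $\sigma>0$ if, for each $j\ge1$, the function $x^{\sigma+j}|g^{(j)}(x)|$ lies between two positive constants. For example, $x^{-s}$ has order $s$. If $g$ has order $\sigma$ and $h\ne k$ are positive integers, then $g(x+h)-g(x+k)$ has order $\sigma+1$, by the mean value theorem.

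**Lemma 3.** *Fix $\delta>0$. If $g$ has order $\sigma$, then*
$$
\sum_{t^\delta<n\le t^{1/\sigma}}\frac{e^{itg(n)}}{n}=o(\log t)\qquad(t\to\infty).
$$

*Proof.* The sum is empty if $\sigma\ge1/\delta$. By downward induction, we may assume that $\sigma<1/\delta$ and that the lemma holds for order $\sigma+1$. Split the sum at $a=\max(t^\delta,t^{1/(\sigma+1)})$, and put $b=t^{1/\sigma}$.

*The terms with $n>a$.* Let $u(x)=e^{itg(x)}/x$. Since $u'=O(x^{-2}+tx^{-\sigma-2})$,
$$
\sum_{a<n\le b}u(n)-\int_a^b u=O\Big(1+\int_a^b|u'|\Big)=O(1+ta^{-\sigma-1})=O(1).
$$
Write $u=w\cdot(e^{itg})'$ with $w=1/(itxg')$. Then $w=O(x^\sigma/t)$ and $w'=O(x^{\sigma-1}/t)$. Integration by parts gives $\int_a^b u=O(b^\sigma/t)=O(1)$. So these terms contribute $O(1)$.

*The terms with $n\le a$.* Let $\sum'$ denote summation over $t^\delta<n\le t^{1/(\sigma+1)}$. Put $z_n=e^{itg(n)}$ and $L=\sum'1/n=O(\log t)$. Replacing $z_n$ by $z_{n+h}$ changes $\sum'z_n/n$ by $O(h)$, because the weights $1/n$ are monotone and bounded. Hence, for any fixed positive integer $H$,
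$$
{\sum}'\frac{z_n}{n}=Z+O(H),\qquad\text{where } Z={\sum}'\frac1n\cdot\frac1H\sum_{h=1}^Hz_{n+h}.
$$
By Cauchy–Schwarz,
$$
|Z|^2\le\frac{L}{H^2}\sum_{h,k=1}^H{\sum}'\frac{z_{n+h}\overline{z_{n+k}}}{n}=\frac{L^2}{H}+o(\log^2t).
$$
Here the terms with $h=k$ give $L^2/H$. To the others we applied the induction hypothesis for $g(x+h)-g(x+k)$. Since $H$ is arbitrary, $\sum'z_n/n=o(\log t)$. ∎

Apply the lemma with $g(x)=x^{-s}$ and $\delta=\varepsilon/2$. The sum in (1) is at least
$$
\sum_{t^{\varepsilon/2}<n\le t^{1/s}}\frac{1-\cos(tn^{-s})}{n}-\sum_{n\ge1}\frac2{n^2}
=\Big(\frac1s-\frac\varepsilon2+o(1)\Big)\log t .
$$
So $|\varphi(t)|\le t^{-1/s+\varepsilon}$ for large $t$. As $|\varphi|\le1$, the bound holds for all $t>0$ with a constant factor. If $s<1$, then $\varphi$ is integrable, and Fourier inversion gives a bounded continuous density.

## 4. The density for $s\ge1$

Write $d(X,Y)$ for the total variation distance between the laws of $X$ and $Y$. If these laws have densities $f$ and $g$, then
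$$d(X,Y)=\tfrac12\|f-g\|_1=1-\int\min(f,g).$$
The distance is unchanged when the same invertible affine map is applied to $X$ and $Y$. It is at most the mean distance between their conditional laws given any other variable.

Let $U,U_1,U_2,\dots$ be uniform on $(0,1)$, independent of each other and of the $I_n$. Put
$$
W=1+U_1^s+(U_1U_2)^s+(U_1U_2U_3)^s+\cdots .
$$
This series has finite mean, and
$$
W\overset{d}{=}1+U^sW. \tag{2}
$$

**Lemma 4.** *If $s\ge1$ and $a\ge1$, then $d(aW,W)\le2(a-1)^{1/s}$.*

*Proof.* We may assume $a<2$. Put $\theta=1/s\le1$ and $V=U^s$. Use (2) and condition on $W=w\ge1$. It then suffices to bound
$$d(a+awV,\,1+wV)=d(aV+b,\,V),\qquad\text{where } b=(a-1)/w\le a-1.$$
On $(b,1)$, the densities of $aV+b$ and $V$ are $a^{-\theta}\theta(v-b)^{\theta-1}$ and $\theta v^{\theta-1}$. Both are at least $a^{-\theta}\theta v^{\theta-1}$. So the distance is at most
$$1-a^{-\theta}(1-b^\theta)\le a^\theta-1+b^\theta\le2(a-1)^\theta. \qquad ∎$$

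**Existence of the density.** Define
$$
T_n=S_n+(U/n)^sW .
$$
Each $T_n$ has a density $f_n$, because $U$ does, and $T_n\to S$ almost surely.

Fix $n\ge2$ and put $\xi=U/(n-1)$. The key observation is that
$$
T_{n-1}=S_{n-1}+\xi^sW,\qquad T_n\overset d=S_{n-1}+\min(\xi,1/n)^s\,W. \tag{3}
$$
To check the second relation, note that $T_n-S_{n-1}=n^{-s}(I_n+U^sW)$ is independent of $S_{n-1}$.

- With probability $1-1/n$ we have $I_n=0$, and this variable is $(U/n)^sW$.
- With probability $1/n$ we have $I_n=1$, and by (2) it is distributed as $(1/n)^sW$.

Likewise, $\min(\xi,1/n)$ is uniform on $(0,1/n)$ with probability $1-1/n$, and equals $1/n$ otherwise. This proves (3).

The two coefficients of $W$ in (3) differ only with probability $1/n$. Their ratio always lies between $1$ and $(n/(n-1))^s=1+O(1/n)$. Conditioning on $(S_{n-1},\xi)$ and applying Lemma 4 gives
$$
d(T_{n-1},T_n)=O(n^{-1-1/s}).
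$$
This is summable, so $(f_n)$ converges in $L^1$. Since $T_n\to S$, the limit is a density of $S$.

**Unboundedness for $s>1$.** We have $\mathbb P(S_n=1)=\prod_{k=2}^n(1-1/k)=1/n$ and $\mathbb E(S-S_n)\le n^{-s}/s$. By independence and Markov's inequality,
$$
\mathbb P\big(1\le S\le1+2n^{-s}/s\big)\ge\frac1{2n}.
$$
The density therefore has average at least $sn^{s-1}/4$ on this interval, and this tends to infinity.

**This completes the proof of Theorem 1.** ∎

## 5. A by-product: the critical case

We now prove Theorem 2. Let $s=1$. We show that the densities $f_n$ of Section 4 converge uniformly.

### Step 1: a counting bound

For $x\in\mathbb R$ and $n\ge2$, let
$$A_n=A_n(x)=\Big\{\frac1n\le x-S_{n-1}<\frac1{n-1}\Big\}.$$
We claim that
$$
\sum_{n\ge N}\mathbb P(A_n)\le24\,\mathbb P\Big(\bigcup_{n\ge N}A_n\Big)\qquad(N\ge3). \tag{4}
$$
For $n\ge3$, let $G_n$ be the event that at least two of $I_n,\dots,I_{2n-2}$ equal $1$. It is independent of $A_n$. Also
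$$
\mathbb P(G_n)=\frac12\Big(1-\sum_{j=n-1}^{2n-3}\frac1j\Big)\ge\frac1{12},
$$
since the sum decreases with $n$ and equals $5/6$ at $n=3$.

Suppose that $A_n\cap G_n$, $A_k$ and $A_l$ all occur, with $n<k<l$. The intervals defining the $A$'s are disjoint, so $S_{n-1}<S_{k-1}<S_{l-1}$. Thus $S_{l-1}$ includes the first two nonzero terms of the series with index at least $n$. On $G_n$, each of these is at least $1/(2n-2)$. Hence $S_{l-1}\ge S_{n-1}+1/(n-1)>x$, contradicting $A_l$.

So at most two of the events $A_n\cap G_n$ occur. Taking expectations proves (4).

On $\bigcup_{n\ge N}A_n$ we have $|S-x|\le R_N$, where $R_N=S-S_{N-1}+1/(N-1)\to0$ almost surely. For any $\eta>0$, the union therefore has probability at most $\mathbb P(|S-x|\le\eta)+\mathbb P(R_N>\eta)$. Since $S$ has a density, (4) gives
$$
\sup_x\sum_{n\ge2}\mathbb P(A_n)\le25,\qquad \lim_{N\to\infty}\ \sup_x\sum_{n\ge N}\mathbb P(A_n)=0. \tag{5}
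$$

### Step 2: comparing consecutive densities

The variable $UW$ has density $q(z)=\mathbb E\big[W^{-1}\mathbf 1_{\{0\le z<W\}}\big]$. By (2), $W$ has density $q(w-1)$, so
$$
q(z)=\int_z^\infty q(w-1)\,\frac{dw}{w}\qquad(z\ge0). \tag{6}
$$
Thus $q$ vanishes on $(-\infty,0)$, is continuous and nonincreasing on $[0,\infty)$, and satisfies $0<q(0)\le1$. We use the version
$$f_n(x)=n\,\mathbb E\,q\big(n(x-S_n)\big)$$
of the density of $T_n$, and put $M_n=\sup f_n$.

Fix $n\ge2$ and put $Y=x-S_{n-1}$. Conditioning on $I_n$ gives $f_n(x)-f_{n-1}(x)=\mathbb E\,\Delta(Y)$, where
$$
\begin{aligned}
\Delta(y)&=q(ny-1)-(n-1)\big[q((n-1)y)-q(ny)\big]\\
&=q(ny-1)-\int_{n-1}^n\frac{n-1}{m}\,q(my-1)\,dm .
\end{aligned}
$$
The second line follows from (6) for $y>0$ and is trivial for $y\le0$. It shows that $|\Delta|\le1$, and that $\Delta(y)=0$ for $y<1/n$.

For $y\ge1/(n-1)$, monotonicity of $q$ gives $\Delta(y)\le q(ny-1)/n$. Together with (6), it also gives
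$$
-\Delta(y)\le q((n-1)y-1)-q(ny-1)=\int_{n-1}^n\frac{y\,q(my-2)}{my-1}\,dm\le\frac2{n-1}\int_{n-1}^nq(my-2)\,dm .
$$
The last inequality holds because $my\ge2$ wherever the integrand is nonzero.

For $m\ge n-1$ and any real $j$, we have $q(mY-j)\le q\big((n-1)(Y-j/m)\big)$. Hence
$$\mathbb E\,q(mY-j)\le \frac{f_{n-1}(x-j/m)}{n-1}\le \frac{M_{n-1}}{n-1}.$$
Combining these bounds,
$$
|f_n(x)-f_{n-1}(x)|\le\mathbb P(A_n(x))+\frac{3M_{n-1}}{(n-1)^2}. \tag{7}
$$

### Step 3: passing to the limit

Since $M_1\le1$, (5) and (7) give $M_n\le26+3\sum_{k<n}M_k/k^2$. By induction, $M_n\le26\prod_{k<n}(1+3/k^2)$, so $(M_n)$ is bounded. By (5) and (7) again, $f_n$ converges uniformly to a bounded function $f$. By Section 4, $f$ is a density of $S$.

Each $f_n$ is right-continuous with left limits, and its jump at $x$ is $q(0)\,n\,\mathbb P(S_n=x)$. By uniform convergence, $f$ is right-continuous with left limits, and
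$$
f(x)-f(x-)=q(0)\lim_{n\to\infty}n\,\mathbb P(S_n=x).
$$
The sequence $n\,\mathbb P(S_n=x)$ is nondecreasing, because $\mathbb P(S_n=x)\ge(1-1/n)\,\mathbb P(S_{n-1}=x)$. So the jump is positive if $x$ is a possible value of some $S_n$, and is zero otherwise.

These possible values are exactly the rationals $x\ge1$. Indeed, given such an $x$, subtract the largest harmonic sum $1+\frac12+\dots+\frac1m$ not exceeding it. The remainder is less than $1/(m+1)$. Fibonacci's greedy algorithm writes it as a finite, possibly empty, sum of distinct unit fractions, necessarily with denominators greater than $m$. This proves Theorem 2. ∎
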